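\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Har}{\mathcal{D}_{\mathrm{Har}}}
\DeclareMathOperator{\curl}{curl}

\title{An explicit conformal gauge for compactified 3-manifolds\\
and the ADM center of mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
R.~Avalos proved that an asymptotically Euclidean 3-manifold whose Cotton tensor decays faster than $|z|^{-4}$, in an integral sense, has a conformal compactification of class $W^{2,q}$ with $q>3$. Under decay assumptions on the scalar curvature, he deduced a first order Schwarzschildian expansion and the convergence of the ADM center of mass. We give a short proof of all three results under the original hypotheses. The main observation is that a suitable conformal factor can be written down explicitly, using the Newtonian potential of the Euclidean trace of the Schouten tensor. With this choice, textbook local estimates for scalar elliptic equations are enough.
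\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns two related questions about asymptotically Euclidean (AE) manifolds $(M^3,g)$. The first comes from general relativity. In asymptotic coordinates $\{z^i\}_{i=1}^3$, the ADM energy and center of mass (COM) are
\begin{align}\label{ADM}
E=\frac{1}{16\pi}\lim_{\rho\to\infty}\int_{S_\rho}(\partial_ig_{ij}-\partial_jg_{ii})\nu^j\,d\omega,
\qquad
C^a_{\mathrm{B\acute{O}M}}=\frac{1}{16\pi E}\lim_{\rho\to\infty}I^a_\rho(g),
\end{align}
where $S_\rho=\{|z|=\rho\}$ has Euclidean outer unit normal $\nu$ and area element $d\omega$, and
\begin{align}\label{Flux}
I^a_\rho(g)=\int_{S_\rho}\Big(z^a(\partial_ig_{ij}-\partial_jg_{ii})\nu^j-(g_{ia}\nu^i-g_{ii}\nu^a)\Big)d\omega .
\end{align}
The energy is well defined under geometric hypotheses \cite{Bartnik}. For the COM one usually postulates coordinates in which $g$ satisfies parity conditions \cite{RT,BOM}, for instance coordinates in which it agrees with a Schwarzschild metric to leading order. Such coordinates need not exist \cite{CG}, so one would like curvature conditions which produce them.

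The second question is how regular a conformal compactification of $(M,g)$ can be at the added point $p_\infty$. It is tied to the first because blowing up a sufficiently regular metric by a Green function yields a Schwarzschildian end \cite{LP}. Dilts and Maxwell \cite[Lemma 5.2]{DM} showed that the inversion $x=z/|z|^2$ turns an AE metric into a metric of class $W^{2,s}$. For decay rates which allow non-zero energy this gives $s<3$, so the compactified metric need not be $C^1$. Herzlich \cite{Herzlich} obtained $C^{1,\alpha}$ and $C^2$ compactifications from the pointwise bounds $C_g=O(|z|^{-5})$ and $C_g=O(|z|^{-5-\epsilon})$ on the Cotton tensor. Avalos \cite{Avalos} reached $W^{2,q}$ with $q>3$ under a weaker, integral condition on $C_g$, and applied this to the first question.

The proof in \cite{Avalos} first improves the scalar curvature by means of a first eigenfunction of the conformal Laplacian of the rough compactified metric. It then studies an equation of the form
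\begin{align}\label{OldEq}
\Delta_g\Ric_g=\mathrm{div}_gC_g+\mathrm{Riem}_g*\Ric_g+\nabla^2R_g
\end{align}
in Sobolev spaces of negative order, with the regularity theory of \cite{HMT} for very weak solutions of systems with rough coefficients. The return to the AE end uses Fredholm theory in weighted spaces. The later regularity theorems of Avalos, Cogo and Royo Abrego \cite{ACR1,ACR2} also rest on (\ref{OldEq}), in a Yamabe or a first eigenfunction gauge.

We avoid both (\ref{OldEq}) and the global choice of gauge. The Cotton tensor is the covariant curl of the Schouten tensor $P$, so it controls the Euclidean curl of $P$. An elementary computation then shows that $P$ is a Euclidean Hessian up to a better term:
\begin{align*}
\Delta f=P_{11}+P_{22}+P_{33}\quad\Longrightarrow\quad P_{ij}-\partial_i\partial_jf\in L^q\ \text{ for some }q>3 .
\end{align*}
Multiplying the metric by $e^{2f}$ subtracts exactly this Hessian from $P$, up to quadratic terms which lie in $L^q$. The new metric therefore has Ricci tensor in $L^q$, and it is of class $W^{2,q}$ in harmonic coordinates. The Schwarzschildian expansion is also obtained locally at $p_\infty$, from the H\"older continuity of a single function.

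Several of the ideas involved are not new. The plan of compactifying, passing to harmonic and then to normal coordinates, and inverting again is that of \cite{Avalos}. Lemma \ref{Inversion} contains the computation of \cite{DM}, and the use of harmonic coordinates follows DeTurck and Kazdan \cite{DK}. Cancelling $P$ against the Hessian of a conformal factor is the idea of the classical proof that $C_g=0$ implies conformal flatness \cite[\S28]{Eisenhart}. The Euclidean Laplacian was used to regularize connections by Reintjes and Temple \cite{ReT}, and other local gauges for the Cotton tensor appear in \cite{LS,LL}. Rescaling on annuli is used as in \cite{Bartnik}, and Section \ref{SecCOM} is a version of the usual integration by parts for the COM (see \cite{BOM,Huang,Avalos}). The step which we believe to be new is Proposition \ref{Gauge}.

\subsection{Main results}

The following are Theorems 1, 2 and 3 of \cite{Avalos}, including the additional details given in the body of that paper. Throughout, $M$ has one end, $\hat M=M\cup\{p_\infty\}$ is its one point compactification, and weighted spaces refer to the given coordinates $z$ (see Section \ref{SecAE}).

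\begin{theorem}\label{Thm1}
Let $(M^3,g)$ be a smooth $W^{k,p}_\tau$-AE manifold with $k\geq2$, $p>2$ and $\tau\in(-1,-\frac12)$. Suppose that $C_g\in L^{p_1}_\sigma$, where $-6<\sigma<-4$ and $p_1=\frac{3}{6+\sigma}$. Fix any $s\in(2,p]$ with $s(2+\tau)<3$. Then there exist $q>3$, a smooth metric $\hat g$ on $M$ conformal to $g$, and a chart $y$ of $\hat M$ centred at $p_\infty$, such that:
\begin{enumerate}
\item The chart $y$ is $\hat g$-harmonic, and together with the charts of $M$ it defines a smooth structure $\Har(\hat M)$.
\item The transition maps between $y$ and $x=z/|z|^2$ are of class $W^{3,s}\subset W^{2,q}$, and $\frac{\partial y^i}{\partial x^j}(0)=\delta^i_j$.
\item The metric $\hat g$ extends to a metric of class $W^{2,q}\subset C^{1,1-3/q}$ with respect to $\Har(\hat M)$, and $\hat g(\partial_{y^i},\partial_{y^j})=\delta_{ij}$ at $p_\infty$.
\end{enumerate}
\end{theorem}

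If the scalar curvature also decays, one obtains Schwarzschildian coordinates.

\begin{theorem}\label{Thm2}
In the setting of Theorem \ref{Thm1}, suppose that $R_g\in L^r_{-3-\epsilon}$ for some $r>3$ and $\epsilon>0$. Then there are asymptotic coordinates $\bar z$ and constants $\alpha\in(0,1)$ and $C\in\R$ such that
\begin{align}\label{Expansion}
g(\partial_{\bar z^i},\partial_{\bar z^j})=\Big(1+\frac{4C}{|\bar z|}\Big)\delta_{ij}+O_1(|\bar z|^{-1-\alpha}),
\qquad \bar z=z+O_1(|z|^{1-\alpha}).
\end{align}
The change of coordinates $z\mapsto\bar z$ is smooth, and after inversion it extends across $p_\infty$ as a $C^{1,\alpha}$ diffeomorphism. Moreover, $g=u^4\gamma$ for a metric $\gamma$ on $M$ with $\gamma(\partial_{\bar z^i},\partial_{\bar z^j})=\delta_{ij}+O_1(|\bar z|^{-1-\alpha})$, and
\begin{align}\label{Constant}
C=\frac{1}{32\pi}\int_M(R_gu^5-R_\gamma u)\,dV_\gamma .
\end{align}
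\end{theorem}

By (\ref{Expansion}), the energy computed in the coordinates $\bar z$ is $E=2C$. The last theorem is the answer given in \cite{Avalos} to a version of a conjecture of Cederbaum and Sakovich \cite{CS}.

\begin{theorem}\label{Thm3}
In the setting of Theorem \ref{Thm2}, suppose that $R_g\in L^r_{-4-\epsilon}$ for some $r>3$ and $\epsilon>0$. Then, in the coordinates $\bar z$, the limit of $I^a_\rho(g)$ as $\rho\to\infty$ exists for $a=1,2,3$. Thus the COM converges in these coordinates whenever its normalization makes sense, that is, whenever $E\neq0$.
\end{theorem}

Section \ref{SecPrelim} fixes the notation and lists the standard facts that we use without proof. Section \ref{SecCurl} constructs the conformal gauge. Theorems \ref{Thm1}, \ref{Thm2} and \ref{Thm3} are proved in Sections \ref{SecCompact}, \ref{SecDecompact} and \ref{SecCOM}, respectively.

\section{Preliminaries}\label{SecPrelim}

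\subsection{Geometric conventions}

Repeated indices are summed, $\Delta$ is the Euclidean Laplacian, and $\Delta_g=g^{ij}(\partial_i\partial_j-\Gamma^l_{ij}\partial_l)$. The Schouten and Cotton tensors of a smooth three-dimensional metric are
\begin{align*}
P_g=\Ric_g-\tfrac14R_g\,g,\qquad (C_g)_{ijk}=\nabla_k(P_g)_{ij}-\nabla_j(P_g)_{ik}.
\end{align*}
In particular $\Ric_g=P_g+(\mathrm{tr}_gP_g)g$. The tensor $C_g$ is conformally invariant, and
\begin{align}
P_{e^{2f}g}&=P_g-\nabla^2f+df\otimes df-\tfrac12|df|_g^2\,g,\label{ConfP}\\
R_{u^4g}\,u^5&=-8\Delta_gu+R_gu.\label{ConfR}
\end{align}
All our metrics are smooth away from one point. Curvature is always computed classically on the complement of that point, and geometric identities are used only there.

\subsection{Analytic tools}

We write $B$ for a small ball centred at $0\in\R^3$, which we shrink when convenient, and $B^*=B\setminus\{0\}$. The notation $\phi=O_1(|x|^\beta)$ means $|\phi|+|x||\partial\phi|\lesssim|x|^\beta$.

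We use the Sobolev and Morrey embeddings, along with the following consequences for $m>\frac32$. The space $W^{2,m}(B)$ is a Banach algebra, it is stable under composition with smooth functions, and multiplication $W^{2,m}\times W^{1,m}\to W^{1,m}$ is continuous. From elliptic theory we need three facts, in which $1<\ell,m<\infty$.

\begin{itemize}
\item[(E1)] The Newtonian potential is a bounded operator $N:L^m(B)\to W^{2,m}(B)$, and $\Delta NF=F$ \cite[Theorem 9.9]{GT}.

\item[(E2)] Let $L=a^{ij}\partial_i\partial_j+b^i\partial_i$ be uniformly elliptic on a bounded domain $\Omega$, with $a^{ij}\in C^0(\overline\Omega)$ and $b^i\in L^\infty(\Omega)$. If $w\in W^{2,\ell}_{loc}(\Omega)$ and $Lw\in L^m(\Omega)$, then $w\in W^{2,m}_{loc}(\Omega)$, and for $\Omega'\subset\subset\Omega$
\[
\|w\|_{W^{2,m}(\Omega')}\lesssim\|Lw\|_{L^m(\Omega)}+\|w\|_{L^m(\Omega)} .
\]
The constant depends on $L$ only through its ellipticity, the bounds on its coefficients and the modulus of continuity of $a^{ij}$ \cite[Lemma 9.16 and Theorem 9.11]{GT}.

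\item[(E3)] A distributional solution of a linear elliptic equation is smooth on any open set where the coefficients and the right-hand side are smooth.
\end{itemize}

The following standard lemma allows us to check Sobolev regularity on $B$ by computing on $B^*$.

\begin{lem}\label{Point}
Let $v\in C^\infty(B^*)\cap L^{3/2}(B)$ be vector valued, and let $D$ be a first order linear operator with constant coefficients. If $Dv$, computed on $B^*$, belongs to $L^1(B)$, then it agrees with the distribution $Dv$ on $B$.
\end{lem}
\begin{proof}
Take smooth functions $0\leq\chi_\rho\leq1$ which vanish near $0$, equal $1$ outside $B_\rho$, and satisfy $|\partial\chi_\rho|\lesssim\rho^{-1}$. As $\rho\to0$, we have $\chi_\rho v\to v$ and $\chi_\rho Dv\to Dv$ in $L^1$, while
\[
\|D(\chi_\rho v)-\chi_\rho Dv\|_{L^1}\lesssim\rho^{-1}\|v\|_{L^1(B_\rho)}\lesssim\|v\|_{L^{3/2}(B_\rho)}\to0 .\qedhere
\]
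\end{proof}

\subsection{AE manifolds}\label{SecAE}

Asymptotic coordinates $z$ map the complement of a compact subset of $M$ diffeomorphically onto $\{|z|>R_0\}$, where we take $R_0\geq1$. As in \cite{Bartnik}, a smooth tensor field $F$ on $M$ belongs to $L^m_\mu$ if its components satisfy $|z|^{-\mu}F\in L^m(|z|^{-3}dz)$ near infinity. A smooth metric $g$ is $W^{k,p}_\tau$-AE if $h_{ij}=g_{ij}-\delta_{ij}$ satisfies $\partial^jh\in L^p_{\tau-j}$ for $0\leq j\leq k$.

The inversion $x=z/|z|^2$ identifies a neighbourhood of infinity with $B^*$. It satisfies
\begin{align}\label{Kelvin}
\frac{\partial z^i}{\partial x^j}=|z|^2Q_{ij},\qquad Q_{ij}=\delta_{ij}-2\frac{x^ix^j}{|x|^2},\qquad dx=|z|^{-6}dz .
\end{align}
The matrix $Q$ is orthogonal and homogeneous of degree zero. In particular, a function is $O_1(|x|^\beta)$ in the variable $x$ exactly when it is $O_1(|z|^{-\beta})$ in the variable $z$.

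\begin{lem}\label{Weights}
If $F\in L^m_\mu$, $1\leq\ell\leq m$ and $\ell(\beta+\mu)<3$, then $|z|^\beta F\in L^\ell(B,dx)$.
\end{lem}
\begin{proof}
We have $(|z|^\beta|F|)^\ell\,dx=(|z|^{-\mu}|F|)^\ell\,|z|^{\ell(\beta+\mu)-6}dz$. On the end, the measure $|z|^{\ell(\beta+\mu)-6}dz$ is finite and bounded by $|z|^{-3}dz$. For this measure $|z|^{-\mu}F$ is therefore in $L^m\subset L^\ell$.
\end{proof}

\section{Mapping properties of the curl on symmetric tensors}\label{SecCurl}

For a matrix field $P$ on $B$, set $(\curl P)_{ijk}=\partial_kP_{ij}-\partial_jP_{ik}$. A symmetric field with vanishing curl is a Hessian. We need the inhomogeneous form of this fact.

\begin{lem}\label{Curl}
Let $1<s,t<\infty$, and let $P\in L^s(B)$ be symmetric, with distributional curl in $L^t(B)$. Then $f=N(P_{kk})\in W^{2,s}(B)$ satisfies $P_{ij}-\partial_i\partial_jf\in W^{1,t}_{loc}(B)$.
\end{lem}
\begin{proof}
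Put $K=\curl P$ and $T_{ij}=P_{ij}-\partial_i\partial_jf$. Then $T$ is symmetric and trace free, and $\curl T=K$. Its divergence is therefore determined by its curl:
\[
\partial_kT_{ik}=\partial_kT_{ki}-\partial_iT_{kk}=K_{kik}.
\]
It follows that, as distributions,
\[
\Delta T_{ij}=\partial_k(K_{ijk}+\partial_jT_{ik})=\partial_kK_{ijk}+\partial_jK_{kik}.
\]
Thus $T_{ij}$ differs by a harmonic function from $\partial_kNK_{ijk}+\partial_jNK_{kik}$, which is in $W^{1,t}(B)$ by (E1).
\end{proof}

\subsection{A conformal gauge for low regularity metrics}

From now on, $s$, $q$ and $t$ are exponents satisfying
\begin{align}\label{Exponents}
2<s<3<q,\qquad \frac1s\leq\frac13+\frac1{2q},\qquad \frac1t=\frac13+\frac1q .
\end{align}
Given $s\in(2,3)$, every $q>3$ close enough to $3$ is allowed, and $t\to\frac32$ as $q\to3$. The Sobolev and H\"older inequalities on $B$ give
\begin{align}\label{Embeddings}
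W^{1,s}\subset L^{2q},\qquad L^{2q}\cdot L^s\subset L^t,\qquad W^{1,t}\subset L^q .
\end{align}
We call a metric on $B$ \emph{admissible} if its components belong to $W^{2,s}(B)\cap C^\infty(B^*)$ and equal $\delta_{ij}$ at the origin. Its Christoffel symbols are then in $W^{1,s}\subset L^{2q}$, and its curvature is in $L^s$.

\begin{prop}\label{Gauge}
Let $\bar g$ be admissible, with $C_{\bar g}\in L^t(B)$. Then there is $f\in W^{2,s}(B)\cap C^\infty(B^*)$ with $f(0)=0$ such that the admissible metric $\hat g=e^{2f}\bar g$ has $\Ric_{\hat g}\in L^q$ near the origin.
\end{prop}
\begin{proof}
Let $P\in L^s$ and $\Gamma\in L^{2q}$ be the Schouten tensor and the Christoffel symbols of $\bar g$. On $B^*$, the definition of the Cotton tensor reads
\[
(\curl P)_{ijk}=(C_{\bar g})_{ijk}+\Gamma^l_{ik}P_{lj}-\Gamma^l_{ij}P_{lk}.
\]
The right-hand side is in $L^t$ by (\ref{Embeddings}), and the identity holds in distributions on $B$ by Lemma \ref{Point}. Let $f$ be $N(P_{kk})$ minus its value at $0$. This function is smooth on $B^*$ by (E3), and (\ref{ConfP}) gives
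\[
(P_{\hat g})_{ij}=(P_{ij}-\partial_i\partial_jf)+\Gamma^l_{ij}\partial_lf+\partial_if\,\partial_jf-\tfrac12|df|^2_{\bar g}\,\bar g_{ij}.
\]
The term in parentheses is in $W^{1,t}_{loc}\subset L^q_{loc}$ by Lemma \ref{Curl}. The other terms are in $L^q$, because $\Gamma$ and $\partial f$ are in $L^{2q}$. Hence $P_{\hat g}$, and with it $\Ric_{\hat g}$, is in $L^q_{loc}(B)$.
\end{proof}

\section{Compactification of AE 3-manifolds}\label{SecCompact}

We first check that the inverted metric satisfies the hypotheses of Proposition \ref{Gauge}.

\begin{lem}\label{Inversion}
In the setting of Theorem \ref{Thm1}, the metric $\bar g=|z|^{-4}g$ is admissible in the coordinates $x=z/|z|^2$, and $C_{\bar g}\in L^t(B)$ whenever $t<p_1$.
\end{lem}
\begin{proof}
By (\ref{Kelvin}), $\bar g_{ij}(x)=\delta_{ij}+Q_{ai}Q_{bj}h_{ab}(z)$. Since $|\partial_x^lQ|\lesssim|z|^l$ and $|\partial_x^lz|\lesssim|z|^{l+1}$, the chain rule gives
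\[
|x|^{-2}|\bar g-\delta|+|x|^{-1}|\partial_x\bar g|+|\partial_x^2\bar g|\lesssim\sum_{j=0}^2|z|^{2+j}|\partial_z^jh| .
\]
As $s\leq p$ and $s(2+\tau)<3$, the right-hand side is in $L^s(B,dx)$ by Lemma \ref{Weights}. Lemma \ref{Point} then shows that $\bar g\in W^{2,s}(B)$. In particular $\bar g$ is continuous, and $\bar g(0)=\delta$ because $|x|^{-2}\notin L^s(B)$.

By conformal invariance and (\ref{Kelvin}), the $x$-components of $C_{\bar g}$ are bounded by a constant times $|z|^6|C_g|$, where $|C_g|$ is measured in the coordinates $z$. Since $t<p_1$ means $t(6+\sigma)<3$, they are in $L^t(B)$ by Lemma \ref{Weights}.
\end{proof}

The next two lemmas are standard facts about harmonic coordinates. We prove them in the regularity needed here.

\begin{lem}\label{Harmonic}
An admissible metric $\hat g$ has harmonic coordinates $y\in W^{3,s}(B)\cap C^\infty(B^*)$ near the origin, with $y(0)=0$ and $\frac{\partial y^i}{\partial x^j}(0)=\delta^i_j$.
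\end{lem}
\begin{proof}
On the unit ball $B_1$, the operator $\Delta:W^{3,s}\to W^{1,s}$ has a bounded right inverse $G$. Indeed, one extends a function to an element of $W_0^{1,s}(B_2)$ and applies $N$, which commutes with derivatives on that space.

Consider the metrics $(g_\lambda)_{ij}(x)=\hat g_{ij}(\lambda x)$ on $B_1$. As $\lambda\to0$ they tend to $\delta$ uniformly, and $\|\partial g_\lambda\|_{L^{2q}}\lesssim\lambda^{1-3/(2q)}$ and $\|\partial^2g_\lambda\|_{L^s}\lesssim\lambda^{2-3/s}$. So $g_\lambda\to\delta$ in $W^{2,s}(B_1)$. By the multiplication properties, $\Delta_{g_\lambda}\to\Delta$ in the norm of operators $W^{3,s}\to W^{1,s}$. Thus $\Delta_{g_\lambda}G$ tends to the identity, and it is invertible for small $\lambda$. The functions
\[
y^a_\lambda=x^a-G(\Delta_{g_\lambda}G)^{-1}\Delta_{g_\lambda}x^a
\]
are $g_\lambda$-harmonic and tend to $x^a$ in $W^{3,s}\subset C^1$. Fix $\lambda$ such that $\partial y_\lambda(0)$ is invertible. The map $x\mapsto y_\lambda(x/\lambda)$ is $\hat g$-harmonic, and composing it with an affine map gives the required normalization. It is a $C^1$ chart near $0$ by the inverse function theorem, and it is smooth on $B^*$ by (E3).
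\end{proof}

\begin{lem}\label{Bochner}
Let $\hat g$ be admissible, and let $y$ be any coordinates with the properties in Lemma \ref{Harmonic}. Then the inverse map $x(y)$ is of class $W^{3,s}$ near $0$. If $\Ric_{\hat g}\in L^q$, then the components of $\hat g$ in the coordinates $y$ are of class $W^{2,q}$ near $0$.
\end{lem}
\begin{proof}
The change of coordinates is a $C^1$ diffeomorphism, so it preserves Lebesgue spaces near $0$. We have $\partial_{y^a}=J^i_a\partial_{x^i}$, where $J=(\partial y/\partial x)^{-1}$ is a $W^{2,s}$ function of $x$. Hence, in the variable $x$, the operator $\partial_{y^a}$ maps $W^{2,s}$ to $W^{1,s}$ and $W^{1,s}$ to $L^s$. By Lemma \ref{Point}, every function in $W^{2,s}(B)\cap C^\infty(B^*)$ is therefore also a $W^{2,s}$ function of $y$. Applied to the entries of $J$, this proves the first claim. It also applies to the components $\hat g^{ab}=\langle\nabla y^a,\nabla y^b\rangle_{\hat g}$ of the inverse metric in the coordinates $y$.

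In harmonic coordinates the scalar Laplacian is $\hat g^{cd}\partial_{y^c}\partial_{y^d}$. Away from the origin, Bochner's formula for the harmonic functions $y^a$ and $y^b$ thus reads
\[
\hat g^{cd}\partial_{y^c}\partial_{y^d}\,\hat g^{ab}=2\langle\nabla^2y^a,\nabla^2y^b\rangle_{\hat g}+2\,\Ric_{\hat g}(\nabla y^a,\nabla y^b).
\]
In the coordinates $x$ we have $(\nabla^2y^a)_{ij}=\partial_i\partial_jy^a-\Gamma^l_{ij}\partial_ly^a\in L^{2q}$, so the right-hand side is in $L^q$. By (E2), the matrix $(\hat g^{ab})$ is a $W^{2,q}$ function of $y$ near $0$, and so is its inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Exponents $s$ as in the statement exist because $p>2$ and $\tau<-\frac12$, and they satisfy $s<3$ because $\tau>-1$. Since $\sigma<-4$, we have $p_1>\frac32$. We can therefore choose $q$ so close to $3$ that (\ref{Exponents}) holds with $t<p_1$.

By Lemma \ref{Inversion} and Proposition \ref{Gauge}, there is an admissible metric
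\begin{align}\label{Ghat}
\hat g=e^{2f}|z|^{-4}g
\end{align}
near $p_\infty$ with $\Ric_{\hat g}\in L^q$. After shrinking the neighbourhood, extend the factor $e^{2f}|z|^{-4}$ to a smooth positive function on $M$. Let $y$ be the chart given by Lemma \ref{Harmonic}. It is a smooth diffeomorphism away from $p_\infty$, so adding it to the atlas of $M$ defines a smooth structure on $\hat M$. Items 2 and 3 follow from Lemma \ref{Bochner} and the normalizations at the origin.
\end{proof}

\begin{remark}
The conclusion also holds for any other admissible metric $\tilde g=e^{2\psi}\hat g$ with $R_{\tilde g}\in L^q$, and in particular for the representative chosen in \cite{Avalos}. Indeed, $\psi\in W^{2,s}$ satisfies $4\Delta_{\hat g}\psi=R_{\hat g}-e^{2\psi}R_{\tilde g}-2|d\psi|^2_{\hat g}\in L^q$. By (E2), $\psi$ is a $W^{2,q}$ function of $y$. Hence $\Ric_{\tilde g}\in L^q$, and Lemmas \ref{Harmonic} and \ref{Bochner} apply to $\tilde g$.
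\end{remark}

\section{Decompactification}\label{SecDecompact}

The factor which recovers $g$ from $\hat g$ has a pole at $p_\infty$ and solves a linear equation with potential in $L^q$. We begin with the expansion of such a solution.

\begin{lem}\label{Pole}
Let $\theta=1-\frac3q$, and let $\hat g$ be a metric on $B$, smooth on $B^*$, with $\hat g_{ij}=\delta_{ij}+O_1(|y|^{1+\theta})$. Let $V\in L^q(B)$, and suppose that $U\in C^\infty(B^*)$ satisfies
\[
\Delta_{\hat g}U=VU\quad\text{on }B^*,\qquad U=|y|^{-1}+O(|y|^{\theta-1}).
\]
Then there is a constant $C$ such that $U=|y|^{-1}+C+O_1(|y|^\alpha)$ for every $\alpha\in(0,\theta)$.
\end{lem}
\begin{proof}
Put $w=U-|y|^{-1}$. Since $\Delta_{\hat g}|y|^{-1}=O(|y|^{\theta-2})$ on $B^*$, we have
\begin{align}\label{Source}
|\Delta_{\hat g}w|\lesssim|V||y|^{-1}+|y|^{\theta-2}.
\end{align}
Consider $w_\rho(\xi)=w(\rho\xi)$ on the annuli $A=\{1<|\xi|<2\}$ and $A'=\{\frac12<|\xi|<4\}$. The metrics $\hat g_{ij}(\rho\xi)$ tend to $\delta_{ij}$ in $C^1(A')$ as $\rho\to0$. The Laplacian of $w_\rho$ in the rescaled metric is $\rho^2(\Delta_{\hat g}w)(\rho\xi)$, whose $L^q(A')$ norm is $O(\rho^\theta)$ by (\ref{Source}). Therefore (E2) gives
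\begin{align}\label{Scaled}
\|w_\rho-c\|_{C^1(A)}\lesssim\|w_\rho-c\|_{W^{2,q}(A)}\lesssim\rho^\theta+\sup_{A'}|w_\rho-c|,
\end{align}
uniformly for small $\rho$ and $c\in\R$.

First take $c=0$, so that the right-hand side is $O(\rho^{\theta-1})$. Then $\partial w=O(|y|^{\theta-2})$, and so $w,\partial w\in L^{3/2}(B)$. Also, for $1<\ell<\frac{3}{3-\theta}$,
\[
\int_{\rho<|y|<2\rho}|\partial^2w|^\ell\,dy\lesssim\rho^{3-\ell(3-\theta)},
\]
which is summable over dyadic values of $\rho$. By Lemma \ref{Point}, $w\in W^{2,\ell}(B)$.

Now let $m=\frac{3}{2-\alpha}$. Since $\frac1m>\frac{2-\theta}{3}=\frac1q+\frac13$, the right-hand side of (\ref{Source}) is in $L^m(B)$ by H\"older's inequality. By (E2), $w\in W^{2,m}\subset C^{0,\alpha}$ near $0$. Set $C=w(0)$ and take $c=C$ in (\ref{Scaled}). This gives $\|w_\rho-C\|_{C^1(A)}\lesssim\rho^\alpha$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
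Take $\hat g$, $f$ and $y$ from the proof of Theorem \ref{Thm1}, with $q>3$ so close to $3$ that also $q\leq r$ and $q(1-\epsilon)<3$. Let $\theta=1-\frac3q$ and fix $\alpha\in(0,\theta)$.

\smallskip
\emph{The coordinates.} Define $\bar y^a=y^a+\frac12\Gamma^a_{bc}(0)y^by^c$, where $\Gamma$ denotes the Christoffel symbols of $\hat g$ in the chart $y$. In the coordinates $\bar y$ the metric $\hat g$ is still $C^{1,\theta}$, and its Christoffel symbols vanish at $0$. The transition maps between $x$ and $\bar y$ are of class $W^{2,q}\subset C^{1,\theta}$ and tangent to the identity at $0$. Hence
\begin{align}\label{Normal}
\hat g(\partial_{\bar y^i},\partial_{\bar y^j})=\delta_{ij}+O_1(|\bar y|^{1+\theta}),\qquad \bar y=x+O_1(|x|^{1+\theta}).
\end{align}
The functions $\bar z=\bar y/|\bar y|^2$ are smooth asymptotic coordinates on $M$. Since $|\bar y|^2=|x|^2(1+O_1(|x|^\theta))$, they satisfy
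\[
\bar z=\frac{x}{|x|^2}+O_1(|x|^{\theta-1})=z+O_1(|z|^{1-\theta}).
\]
By (\ref{Normal}) and (\ref{Kelvin}), the metric $\gamma=|\bar y|^{-4}\hat g$ has components $\delta_{ij}+O_1(|\bar z|^{-1-\theta})$ in the coordinates $\bar z$.

\smallskip
\emph{The conformal factor.} By (\ref{Ghat}), $g=U^4\hat g$ with $U=e^{-f/2}|x|^{-1}$. As $f\in W^{2,s}\subset C^{0,\theta}$ vanishes at $0$, (\ref{Normal}) gives $U=|\bar y|^{-1}+O(|\bar y|^{\theta-1})$. By (\ref{ConfR}),
\[
\Delta_{\hat g}U=VU,\qquad V=\tfrac18\big(R_{\hat g}-R_gU^4\big).
\]
We know that $R_{\hat g}\in L^q$, and $|R_g|U^4\lesssim|z|^4|R_g|$ is in $L^q(B)$ by Lemma \ref{Weights}. So Lemma \ref{Pole} applies in the coordinates $\bar y$, and $u=|\bar y|U$ satisfies
\begin{align}\label{uExp}
u=1+\frac{C}{|\bar z|}+O_1(|\bar z|^{-1-\alpha}).
\end{align}
Since $g=u^4\gamma$ and $\alpha<\theta<1$, this proves (\ref{Expansion}).

\smallskip
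\emph{The constant.} Extend $u$ from a neighbourhood of infinity to a smooth positive function on $M$, and set $\gamma=u^{-4}g$. By (\ref{ConfR}), $R_gu^5-R_\gamma u=-8\Delta_\gamma u$. By (\ref{uExp}), the flux of $-8\nabla^\gamma u$ through $\{|\bar z|=\rho\}$ tends to $32\pi C$, so the divergence theorem gives (\ref{Constant}). The integral converges absolutely, because near $p_\infty$ formula (\ref{ConfR}) yields
\[
(|R_g|+|R_\gamma|)\,dV_\gamma\lesssim\Big(\big(|R_g|U^4+|R_{\hat g}|\big)|\bar y|^{-2}+|\bar y|^{\theta-3}\Big)d\bar y,
\]
which is integrable since $q>3$.
\end{proof}

\section{The center of mass}\label{SecCOM}

It remains to compare $g$ with the exact Schwarzschild metric of the same energy.

\begin{lem}\label{COM}
Suppose that, in some asymptotic coordinates $z$, a smooth metric satisfies $g_{ij}=(1+4C/|z|)\delta_{ij}+O_1(|z|^{-1-\alpha})$ with $0<\alpha<1$, and that $|z|R_g$ is integrable near infinity. Then $I^a_\rho(g)$ converges as $\rho\to\infty$.
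\end{lem}
\begin{proof}
The metric $g_S=(1+C/|z|)^4\delta$ is scalar flat by (\ref{ConfR}), and $\kappa=g-g_S$ is $O_1(|z|^{-1-\alpha})$. The integrand of $I^a_\rho(g_S)$ is a constant multiple of $\nu^a$, so $I^a_\rho(g_S)=0$. By linearity, $I^a_\rho(g)=I^a_\rho(\kappa)$.

The scalar curvature of any metric has the form
\[
R_g=\partial_i\big(g^{ij}g^{kl}(\partial_kg_{jl}-\partial_jg_{kl})\big)+Z(g^{-1};\partial g,\partial g),
\]
where $Z$ is quadratic in $\partial g$ with coefficients polynomial in $g^{-1}$. Both $g$ and $g_S$ are $\delta+O_1(|z|^{-1})$. Subtracting the identity for $g_S$ from the one for $g$, we thus find
\[
R_g=\partial_i\big(\partial_j\kappa_{ij}-\partial_i\kappa_{jj}+Y^i\big)+O(|z|^{-4-\alpha}),
\]
for a smooth vector field $Y=O(|z|^{-3-\alpha})$. Multiplication by $z^a$ gives
\[
z^aR_g=\partial_i\Big(z^a(\partial_j\kappa_{ij}-\partial_i\kappa_{jj})-(\kappa_{ia}-\kappa_{jj}\delta_{ia})+z^aY^i\Big)+O(|z|^{-3-\alpha}).
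\]
Integrating over $\{\rho<|z|<\rho'\}$, we obtain
\[
I^a_{\rho'}(\kappa)-I^a_\rho(\kappa)=\int_{\rho<|z|<\rho'}z^aR_g\,dz+O(\rho^{-\alpha}).
\]
The right-hand side tends to zero as $\rho\to\infty$, uniformly in $\rho'>\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
By Lemma \ref{Weights} with $\ell=1$ and $\beta=7$, the measure $|z||R_g|\,dz=|z|^7|R_g|\,dx$ is finite near infinity. By (\ref{Expansion}), both $|\bar z|/|z|$ and $\det(\partial\bar z/\partial z)$ tend to $1$, so $|\bar z||R_g|\,d\bar z$ is finite there as well. Now apply Lemma \ref{COM} in the coordinates $\bar z$.
\end{proof}

\end{document}
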